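\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\eq}{\simeq}
\newcommand{\neqq}{\not\simeq}
\newcommand{\ccl}[2]{[#1\mid #2]}
\newcommand{\rd}{\mathrm{select}}
\newcommand{\st}{\mathrm{store}}
\newcommand{\cmp}{\mathrm{c}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\im}{\mathrm{im}}

\title{A Superposition Calculus for Quantified Abductive Reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
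\maketitle

\begin{abstract}
We describe a constrained Superposition calculus that generates the consequences of a clause set over an arbitrary subsignature. It keeps the usual ordering restrictions and redundancy criterion, and it is deductive-complete for all first-order sentences, whatever their quantifier prefix. Termination of Superposition carries over when the number of terms in the consequences is bounded. Without such a bound no procedure has this property, even when a finite answer exists. However, if every atom is shallow and has at most one variable, then the clausal consequences have a computable finite basis. Its width is $2^{O(s\log s)}$ for inputs of size $s$, and this is optimal. The upper bound also applies to ground problems in the theory of arrays when $\st$ is not abducible.
\end{abstract}

\section{Introduction}

When a verification condition cannot be proved, the user would like to know which assumption has been forgotten. Abductive reasoning answers this question by producing sentences $H$ that are inconsistent with the clause set $S$ encoding the problem. Equivalently, it produces consequences $\neg H$ of $S$, called \emph{implicates}. To be useful, $H$ should mention neither Skolem functions nor the auxiliary symbols of the encoding. The symbols that are allowed are called \emph{abducible}.

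Echenim and Peltier \cite{EP14} proved that Superposition can be made deductive-complete for the \emph{ground flat clauses} built on finitely many abducible constants and predicates. They left the generation of quantified formul{\ae} open. Such formul{\ae} are needed in very small problems. Consider the axioms of arrays,
\begin{align}
&\rd(\st(x,z,y),z)\eq y,\label{ar1}\\
&z\eq z'\ \vee\ \rd(\st(x,z,y),z')\eq\rd(x,z'),\label{ar2}
\end{align}
together with $b\eq\st(a,i,e)$, and suppose that only $a$, $b$ and $\rd$ are abducible. As is well known in array interpolation (see \cite{BGR12}), the relevant consequence is that $a$ and $b$ differ in at most one position:
\[
\forall x,y.\ \ x\eq y\ \vee\ \rd(a,x)\eq\rd(b,x)\ \vee\ \rd(a,y)\eq\rd(b,y).
\]
Universal quantifiers are not enough either. If only $g$ is abducible, then $g(f(x))\eq x$ has the implicate $\forall x\exists y.\,g(y)\eq x$. No clause over $g$ follows from it, apart from tautologies, since every function extends to a surjective one.

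Ideally, one would have a calculus that is complete for \emph{all} first-order implicates over \emph{any} set of abducible symbols, and that terminates whenever Superposition does and a finite answer exists. We prove the first half of this statement and refute the second. More precisely:
\begin{itemize}
\item Every first-order implicate is entailed by a single sentence obtained from a saturated set (Theorem~\ref{th:fo}). For clausal implicates, which may contain variables and nested terms, a single clause suffices (Theorem~\ref{th:clause}).
\item Termination transfers from the standard calculus for every fixed bound on the number of terms in the implicates (Theorem~\ref{th:transfer}). This covers the class of implicates of \cite{EP14}. Without a bound, the transfer fails for every procedure (Theorem~\ref{th:undec}).
\item No bound has to be imposed if all atoms are shallow and contain at most one variable. A finite basis of the clausal implicates is then computable, and we determine its worst-case width (Theorem~\ref{th:simple}). Neither syntactic condition can be dropped. Arrays are covered as a corollary.
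\end{itemize}

\subsection*{Related Work}

The closest result is due to Echenim, Peltier and Tourret \cite{EPT17}, whose constrained Superposition calculus generates ground implicates with nested terms. Since fresh constants can stand for universal variables, Theorem~\ref{th:clause} is close to their completeness theorem. The essential gain in completeness is Theorem~\ref{th:fo}. The later framework of \cite{EPS18} works modulo a theory, with a finite set of abducible literals. Quantified explanations are obtained in \cite{MP93} by tableaux and reverse skolemization, without built-in equality. Predicate symbols can be eliminated by the SCAN algorithm \cite{GO92,AHS26}. Hajdu et al.\ \cite{HHKW26} prove a completeness theorem for Superposition relative to a subsignature, where the object produced is a program rather than a consequence.

Several of our tools are borrowed. Storing hypotheses in constraints comes from \cite{EP14,EPT17}. Variables that range over constants only are used in schematic saturation \cite{LM02}, and similar variables appear in hierarchic Superposition \cite{BGW94}. Axiomatizations of the consequences of a theory in a subsignature go back to Craig \cite{Craig60}. Our Quantification rule produces finite approximations of a game formula in the sense of Svenonius and Vaught, and its completeness proof adapts the classical argument for them (see \cite{Kol85}). The point here is that this argument needs only the empty clauses of an ordered saturation with redundancy elimination. The reduction in Theorem~\ref{th:undec} is inspired by the undecidability of Datalog boundedness \cite{GMSV93}.

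For ground inputs, finite bases are known as covers or uniform interpolants \cite{GM08}, and they can be computed by Superposition \cite{CGGMR21}. Theorem~\ref{th:simple} extends their existence to a class of non-ground inputs. Quantifier-free uniform interpolants do not exist in several array theories \cite{GGK20,RR26}, although they do in a fragment with cardinality constraints \cite{RR26}. Our bases are universally quantified and need no additional symbols. Finally, Sofronie-Stokkermans \cite{SS17,SS25} studies weakest universal constraints and uniform interpolation in local theory extensions, using quantifier elimination in a base theory.

\subsection*{Organization of the Paper}

Section~\ref{s:prel} introduces constraints and diagrams, and Section~\ref{s:calc} the calculus. Deductive completeness is proved in Section~\ref{s:comp}. Section~\ref{s:ref} gives two refinements, and Section~\ref{s:term} deals with termination. The longest proof is in the appendix.

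\section{Preliminaries}\label{s:prel}

\subsection{Basic Definitions}

Throughout, $\Sigma$ is a finite signature and $S$ is a finite set of clauses over $\Sigma$. Clauses are multisets of literals, $\Box$ is the empty clause, and $\bowtie$ stands for $\eq$ or $\neqq$. In the inference rules and the ordering, an atom $p(\vec t)$ is treated as an equation $p(\vec t)\eq\top$ in a separate sort that has no variables. Elsewhere, predicate atoms do not count as terms. Structures are countable unless stated otherwise.

We fix a set $\A\subseteq\Sigma$ of \emph{abducible} function and predicate symbols. The other symbols are \emph{hidden}. An \emph{implicate} of $S$ is a first-order sentence over $\A$, possibly with equality, that is entailed by $S$. It is \emph{clausal} if it is the universal closure of a clause.

\subsection{Constraints and Diagrams}

Let $K=\{\kappa_1,\kappa_2,\dots\}$ be a set of new constants, called \emph{labels}. Besides the \emph{ordinary} variables $x,y,z$, we use variables $u,v,w$ called \emph{parameters}. A substitution must map each parameter to a parameter or a label. Most general unifiers are computed as usual, except that an ordinary variable is bound to a parameter when the two meet, and that a parameter does not unify with a term headed by a symbol of $\Sigma$. The distinction is purely syntactic: in a structure, parameters range over all elements. Ground terms are built on $\Sigma\cup K$.

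\begin{definition}
Let $\B\subseteq\Sigma$. A \emph{$\B$-literal} has one of the forms
\[
f(\vec u)\eq v,\qquad p(\vec u),\qquad \neg p(\vec u),\qquad u\neqq v,
\]
where $f,p\in\B$ and $\vec u,u,v$ consist of parameters or labels. A \emph{$\B$-constraint} is a finite set of $\B$-literals. A \emph{$\B$-diagram} is a possibly infinite set of ground $\B$-literals that contains no literal $\kappa\neqq\kappa$, no complementary literals, and no two equations $f(\vec\kappa)\eq\kappa'$ and $f(\vec\kappa)\eq\kappa''$ with $\kappa'\neq\kappa''$.
\end{definition}

For a constraint $\X$, we write $\X^\cmp$ for the disjunction of the complements of its literals, with parameters and labels read as universal variables.

Let $M$ be a $\B$-structure and $W\subseteq M$. After identifying the elements of $W$ with distinct labels, we let $D(M,W)$ be the diagram of all $\B$-literals over $W$ that are true in $M$. We regard $W$ as a subset of every model of $D(M,W)$. The diagrams $D(M)=D(M,M)$ are called \emph{full}. A model of $D(M)$ is a structure into which $M$ embeds.

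\section{The Calculus}\label{s:calc}

The calculus depends on a set $\B$ with $\A\subseteq\B\subseteq\Sigma$. Clausal implicates are obtained with $\B=\A$. Arbitrary implicates are obtained with $\B=\A^+$, where $\A^+$ consists of $\A$ and all hidden function symbols.

\begin{definition}
A \emph{constrained clause} is a pair $\ccl{C}{\X}$ of a clause and a $\B$-constraint. It denotes the universal closure of $\bigwedge\X\Rightarrow C$.
\end{definition}

\subsection{Ordering and Selection Function}

Let $\succ$ be a well-founded simplification ordering that is stable under substitutions and total on ground terms. We assume that $\top$ is the smallest ground term and that the labels come next. A lexicographic path ordering with a suitable precedence has these properties. The ordering is extended to literals and clauses in the usual way.

A selection function marks some negative literals in each clause, possibly none. A literal $L$ of $C$ is \emph{eligible} for $\sigma$ if it is selected, or if nothing is selected in $C$ and $L\sigma$ is maximal in $C\sigma$. Constraints play no part in these notions.

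\subsection{Inference Rules}

Premises are renamed apart.

\subsubsection*{Hypothesis}
\[
\frac{}{\ccl{L}{\{L\}}}
\]
Here $L$ is a $\B$-literal whose arguments are pairwise distinct parameters. Up to renaming there are finitely many such axioms. Together with the clauses $\ccl{C}{\emptyset}$ for $C\in S$, they form the \emph{initial set}.

\subsubsection*{Superposition}
\[
\frac{\ccl{C\vee t[l']\bowtie s}{\X}\qquad\ccl{C'\vee l\eq r}{\Y}}{\ccl{C\vee C'\vee t[r]\bowtie s}{\X\cup\Y}\sigma}
\]
Here $\sigma$ is a most general unifier of $l$ and $l'$, the term $l'$ is not an ordinary variable, $r\sigma\not\succeq l\sigma$ and $s\sigma\not\succeq t\sigma$. Both displayed literals are eligible for $\sigma$, and they are strictly maximal if they are positive. Moreover $(C'\vee l\eq r)\sigma\not\succeq(C\vee t\bowtie s)\sigma$. The left premise is the \emph{main} one.

\subsubsection*{Reflection and Equational Factorization}
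\[
\frac{\ccl{C\vee t\neqq t'}{\X}}{\ccl{C}{\X}\sigma}
\qquad\qquad
\frac{\ccl{C\vee t\eq s\vee t'\eq s'}{\X}}{\ccl{C\vee s\neqq s'\vee t'\eq s'}{\X}\sigma}
\]
Here $\sigma$ is a most general unifier of $t$ and $t'$. The literal $t\neqq t'$, respectively $t\eq s$, is eligible for $\sigma$, and $s\sigma\not\succeq t\sigma$ in the second rule. The only premise is the main one.

By an \emph{inference} we mean an application of one of these three rules. Without constraints and parameters, they form the \emph{standard calculus}.

\subsubsection*{Quantification}

This rule is used with $\B=\A^+$, and its conclusions take no part in further inferences. Let $f_1,\dots,f_n$ be a sequence of hidden function symbols, possibly with repetitions. For each $j$, take a tuple $\vec x_j$ of fresh variables whose length is the arity of $f_j$, and a fresh variable $y_j$. For a constraint $\X$, let $\X_\A$ be the set of its $\A$-literals, and let
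\[
\X^{(n)}\ =\ \exists\vec u.\ \Bigl(\bigwedge\X_\A\ \wedge\!\!\bigwedge_{(f(\vec v)\eq w)\in\X\setminus\X_\A}\ \ \bigvee_{j\le n,\ f_j=f}(\vec v\eq\vec x_j\wedge w\eq y_j)\Bigr),
\]
where $\vec u$ lists the parameters and labels of $\X$, read as variables. The rule is
\[
\frac{\ccl{\Box}{\X_1}\quad\cdots\quad\ccl{\Box}{\X_m}}{\neg\,\exists\vec x_1\forall y_1\cdots\exists\vec x_n\forall y_n.\ \X_1^{(n)}\vee\dots\vee\X_m^{(n)}}
\]
The conclusion is a sentence over $\A$. It says that $n$ successive requests for values of $f_1,\dots,f_n$ can be answered without ever making one of the $\X_i$ true.

\subsection{Soundness}

\begin{proposition}\label{p:sound}
The Hypothesis axioms are valid, and the conclusion of an inference is entailed by its premises. If $S$ entails the premises of the Quantification rule, then its conclusion is an implicate of $S$.
\end{proposition}
\begin{proof}
The first claim is checked as for the standard calculus. For the second one, let $I\models S$. Since labels do not occur in $S$, no assignment of the parameters and labels of $\X_i$ makes $\X_i$ true in $I$. Given $\vec x_j$, choose $y_j=f_j^I(\vec x_j)$. If $\X_i^{(n)}$ were then true, the witnesses for $\vec u$ would satisfy every literal of $\X_i$, which is impossible.
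\end{proof}

\subsection{Redundancy}

Redundancy is defined relative to a class $\DD$ of $\B$-diagrams. It is the usual criterion, applied separately under each diagram.

\begin{definition}
Let $N$ be a set of constrained clauses. Its \emph{projection} on a diagram $D$ is
\[
\Phi(N,D)=\{C\theta\mid \ccl{C}{\X}\in N,\ \theta\text{ ground},\ \X\theta\subseteq D\}.
\]
A constrained clause $\ccl{C}{\X}$ is \emph{$\DD$-redundant} in $N$ if, for all $D\in\DD$ and all ground $\theta$ with $\X\theta\subseteq D$, the clause $C\theta$ is entailed by the clauses $E\in\Phi(N,D)$ with $E\preceq C\theta$. It is \emph{strictly} $\DD$-redundant if this holds with $E\prec C\theta$.
\end{definition}

\begin{definition}\label{d:sat}
A set $N$ is a \emph{$(\B,\DD)$-saturation} of $S$ if:
\begin{enumerate}
\item $S$ entails every element of $N$;
\item every element of the initial set is $\DD$-redundant in $N$;
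\item the conclusion of every inference from $N$ is $\DD$-redundant in $N$.
\end{enumerate}
\end{definition}

Saturations are computed in the usual way. A derivation $N_0,N_1,\dots$ starts from the initial set, and each step adds a consequence of $S$ or deletes a strictly redundant clause. Let $N_\infty$ be the set of persistent clauses. By well-founded induction on $E$, every $E\in\Phi(N_i,D)$ with $D\in\DD$ follows from the clauses $E'\preceq E$ of $\Phi(N_\infty,D)$. Hence $N_\infty$ is a saturation if the derivation is \emph{fair}, i.e., if the conclusion of every inference from $N_\infty$ is redundant in some $N_i$. Tautology deletion, subsumption by a shorter clause and rewriting by smaller equations are all allowed. Unlike in \cite{EP14}, no exception is made for flat clauses.

\begin{example}
Let $S=\{q(x,f(x)),\ \neg q(x,y)\vee g(y)\eq x\}$, $\A=\{g\}$ and $\B=\A^+=\{f,g\}$. Selecting $\neg q(x,y)$ yields $g(f(x))\eq x$. Superposition with the Hypothesis axioms for $f$ and $g$ gives
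\[
\ccl{g(v)\eq u}{\{f(u)\eq v\}}\quad\text{and then}\quad\ccl{u\eq w}{\{f(u)\eq v,\ g(v)\eq w\}}.
\]
Superposition into the axiom for $\neqq$ and Reflection give
\[
\ccl{\Box}{\{f(u)\eq v,\ g(v)\eq w,\ u\neqq w\}}.
\]
With $n=1$ and $f_1=f$, Quantification yields
\[
\neg\exists x\forall y\exists u,v,w.\ (g(v)\eq w\wedge u\neqq w\wedge u\eq x\wedge v\eq y),
\]
which is equivalent to $\forall x\exists y.\,g(y)\eq x$.
\end{example}

\section{Deductive Completeness}\label{s:comp}

We first show that a saturation recognizes exactly the diagrams of $\DD$ that contradict $S$. For a clausal implicate, we apply this to a finite diagram read off from the clause. For an arbitrary implicate, we apply it to a full diagram built by playing a game.

\subsection{Saturatedness of the Projections}

We rely on the refutational completeness of ground Superposition in the following form.

\begin{lemma}[\cite{BG94}, see also \cite{NR01}]\label{l:bg}
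Let $F$ be a set of ground clauses, equipped with a selection function, such that $\Box\notin F$. Suppose that the conclusion of every standard inference from $F$ is entailed by clauses of $F$ that are smaller than the main premise. Then $F$ is satisfiable.
\end{lemma}

\begin{lemma}\label{l:proj}
Let $N$ be a $(\B,\DD)$-saturation of $S$ and let $D\in\DD$. Then $S\cup D$ is unsatisfiable iff there are $\ccl{\Box}{\X}\in N$ and $\theta$ such that $\X\theta\subseteq D$.
\end{lemma}
\begin{proof}
The ``if'' part follows from Condition~1 of Definition~\ref{d:sat}. Conversely, let $F=\Phi(N,D)$ and suppose that $\Box\notin F$. By Condition~2, $F$ entails $D$ and all ground instances of $S$. By Herbrand's theorem it thus suffices to show that $F$ is satisfiable, and we use Lemma~\ref{l:bg}.

For each $E\in F$, fix one $\ccl{C}{\X}\in N$ and one $\theta$ with $E=C\theta$ and $\X\theta\subseteq D$. Select in $E$ the instances of the literals selected in $C$. Consider a standard inference from $F$ with main premise $E=C\theta$ and conclusion $E'$. As always for ground inferences, $E'\prec E$.

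Suppose first that it is a Superposition from $E_1=C_1\vee l\eq r$ at or below a position of an ordinary variable $x$ of $C$. Obtain $\theta'$ from $\theta$ by replacing the corresponding occurrence of $l$ in $x\theta$ with $r$. Constraints contain no ordinary variables, so $\X\theta'=\X\theta\subseteq D$ and $C\theta'\in F$. The clauses $C\theta'$ and $E_1$ are smaller than $E$, and together they entail $E'$.

In all other cases the inference takes place at a position of $C$, because parameters are instantiated by constants. By stability of $\succ$ and the choice of the selection, it is an instance of an inference from $N$. The conclusion $\ccl{C'}{\X'}$ of the latter has a ground instance with $C'\theta''=E'$, where $\X'\theta''$ is the union of the instantiated constraints of the premises. Hence $\X'\theta''\subseteq D$. By Condition~3, $E'$ is entailed by clauses of $F$ that are at most $E'$, and thus smaller than $E$.
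\end{proof}

\subsection{Clausal Implicates}

\begin{theorem}\label{th:clause}
Let $N$ be an $(\A,\DD)$-saturation of $S$, where $\DD$ is the class of all $\A$-diagrams. Let $C$ be a clausal implicate of $S$ that is not a tautology. Then there are $\ccl{\Box}{\X}\in N$ and a map $\sigma$ from the variables of $\X^\cmp$ to terms occurring in $C$ such that $\X^\cmp\sigma\Rightarrow C$ is valid. In particular, the implicate $\X^\cmp$ entails $C$.
\end{theorem}
\begin{proof}
Regard the variables of $C$ as constants. For terms $s,t$ occurring in $C$, write $s\sim t$ if $s\eq t$ follows from the equations $s'\eq t'$ such that $(s'\neqq t')\in C$. Give each class of $\sim$ its own label, and write $\kappa_t$ for the label of the class of $t$. Let $D$ consist of:
\begin{itemize}
\item $f(\kappa_{t_1},\dots,\kappa_{t_n})\eq\kappa_t$ for each term $t=f(t_1,\dots,t_n)$ of $C$ with $f\in\A$;
\item $\kappa_s\neqq\kappa_t$ for each literal $s\eq t$ of $C$;
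\item the complement of each predicate literal of $C$, with every argument $t$ replaced by $\kappa_t$.
\end{itemize}
Since $\sim$ is a congruence and $C$ is not a tautology, $D$ is a diagram. In a model of $D$, the assignment $x\mapsto\kappa_x$ gives each term $t$ of $C$ the value of $\kappa_t$, so it falsifies $C$. Hence $S\cup D$ is unsatisfiable, and Lemma~\ref{l:proj} provides $\ccl{\Box}{\X}\in N$ with $\X\theta\subseteq D$.

Replace each label of $D$ by a term of its class. This turns every literal of $D$ into a consequence of $\neg C$. The map $\sigma$ obtained by composing $\theta$ with this replacement is as required.
\end{proof}

If the abducible function symbols are constants and $C$ is ground, then $\X^\cmp\sigma$ is a ground flat clause over $\A$. This is the form of completeness established in \cite{EP14}.

\subsection{Deductive Completeness Theorem}

Let $N$ be an $(\A^+,\DD)$-saturation of $S$, where $\DD$ contains all full diagrams. Let $\X_1,\X_2,\dots$ be the finite or infinite list of the constraints $\X$ such that $\ccl{\Box}{\X}\in N$. Let $f_1,f_2,\dots$ be a sequence in which every hidden function symbol occurs infinitely often; we add an unused hidden constant if there is no such symbol. Define
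\[
\Psi_n=\bigvee_{i\le n}\X_i^{(n)},\qquad\qquad
H_n=\exists\vec x_1\forall y_1\cdots\exists\vec x_n\forall y_n.\,\Psi_n .
\]
Each $\neg H_n$ is a conclusion of the Quantification rule.

\begin{theorem}\label{th:fo}
For every first-order sentence $\phi$ over $\A$, we have $S\models\phi$ iff $\neg H_n\models\phi$ for some $n$. Moreover $H_n\models H_{n+1}$. Thus a sentence over $\A$ is inconsistent with $S$ iff it entails $H_n$ for all large $n$.
\end{theorem}
\begin{proof}
For $0\le j\le n$, let
\[
R_{j,n}=\forall\vec x_{j+1}\exists y_{j+1}\cdots\forall\vec x_n\exists y_n.\,\neg\Psi_n,
\]
so that $R_{0,n}\equiv\neg H_n$. The formula $\Psi_n$ implies $\Psi_{n+1}$ and contains neither $\vec x_{n+1}$ nor $y_{n+1}$. Hence $R_{j,n+1}$ implies $R_{j,n}$, and in particular $H_n\models H_{n+1}$. The ``if'' part follows from Proposition~\ref{p:sound}.

Suppose now that no $\neg H_n$ entails $\phi$. By compactness, the set $\{\neg\phi\}\cup\{\neg H_n\mid n\geq 0\}$ has a model. It therefore has an $\omega$-saturated model $M$, possibly uncountable \cite{Hodges}. This means that a set of formul{\ae} in one free variable, mentioning finitely many elements of $M$ in total, is satisfiable in $M$ whenever its finite subsets are.

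Call a sequence $\pi=(\vec a_1,b_1,\dots,\vec a_j,b_j)$ in $M$ \emph{safe} if it satisfies $R_{j,n}$ for all $n\ge j$. The empty sequence is safe. Let $\pi$ be safe and let $\vec a$ be any tuple of the length of $\vec x_{j+1}$. For each $n>j$, some element $y$ satisfies $R_{j+1,n}(\pi,\vec a,y)$. These formul{\ae} get stronger as $n$ grows, so a single element $b$ satisfies them all. Then $(\pi,\vec a,b)$ is safe.

We now build an infinite sequence $\vec a_1,b_1,\vec a_2,b_2,\dots$ all of whose prefixes are safe. At the same time we build countable elementary substructures $M_1\subseteq M_2\subseteq\cdots$ of $M$, with $\vec a_j$ in $M_j$ and $b_j\in M_{j+1}$, using the L\"owenheim--Skolem theorem. Their union $M_\omega$ is a countable elementary substructure, so $M_\omega\models\neg\phi$. The tuples $\vec a_j$ may be chosen freely, and each hidden function symbol occurs infinitely often among the $f_j$. By dovetailing we can therefore ensure that, for every hidden $f$ and every tuple $\vec a$ of arguments in $M_\omega$, some $j$ satisfies $f_j=f$ and $\vec a_j=\vec a$. Set $f(\vec a)=b_j$ for the least such $j$. This expands $M_\omega$ to an $\A^+$-structure $M^+$.

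Suppose that $\X_i\theta\subseteq D(M^+)$ for some $i$ and $\theta$. Every equation of $\X_i\theta$ with a hidden symbol then has the form $f_j(\vec a_j)\eq b_j$. Choose $n$ larger than $i$ and than all these indices $j$. Then $(\vec a_1,b_1,\dots,\vec a_n,b_n)$ satisfies $\X_i^{(n)}$ in $M$, hence $\Psi_n$. This contradicts its safety, as $R_{n,n}=\neg\Psi_n$.

By Lemma~\ref{l:proj}, $M^+$ thus embeds into a model $I$ of $S$. Since $\A^+$ contains all function symbols of $\Sigma$, the domain of $M^+$ carries a substructure of $I$. This substructure satisfies $S$, because $S$ is universal, and its reduct to $\A$ is $M_\omega$. Hence $S\not\models\phi$.
\end{proof}

\section{Refinements}\label{s:ref}

A smaller class $\DD$ makes more clauses redundant. Two choices are of particular interest.

\subsection{Discarding Equations between Parameters}

Let $\DD$ be the class of full diagrams, which is enough for Theorem~\ref{th:fo}. If the parameters $u$ and $v$ occur in $\X$, then
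\[
\ccl{C\vee u\eq v}{\X}\quad\text{can be replaced by}\quad\ccl{C}{\X\cup\{u\neqq v\}}.
\]
Indeed, let $\X\theta\subseteq D(M)$. If $u\theta=v\theta$, the instance of the first clause is a tautology. Otherwise $(u\neqq v)\theta\in D(M)$, and that instance follows from the smaller clause $C\theta$. Equations between parameters thus never have to be used for rewriting. For $\B=\A$, one retains the following weaker form of Theorem~\ref{th:clause}, which parallels the result for the restricted calculus of \cite{EP14}.

\begin{definition}
A \emph{basis} of $S$ is a set of clausal implicates of $S$ that entails all of them.
\end{definition}

\begin{proposition}
If $N$ is an $(\A,\DD)$-saturation of $S$ and $\DD$ contains all full diagrams, then $\{\X^\cmp\mid\ccl{\Box}{\X}\in N\}$ is a basis of $S$.
\end{proposition}
\begin{proof}
If $M$ satisfies these clauses, then no instance $\X\theta$ is included in $D(M)$. By Lemma~\ref{l:proj}, $M$ embeds into a model of $S$, so it satisfies every clausal implicate.
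\end{proof}

\subsection{Bounding the Number of Terms}

Let $\DD_k$ be the finite class of diagrams over $\kappa_1,\dots,\kappa_k$. The proof of Theorem~\ref{th:clause} uses at most one label for each term of $C$. The theorem therefore holds with $\DD=\DD_k$ for all implicates that contain at most $k$ distinct terms. For ground flat implicates, one can take for $k$ the number of abducible constants.

Parameters can then be dispensed with. A \emph{$k$-bounded run} starts from the clauses $\ccl{C}{\emptyset}$ with $C\in S$ and the clauses $\ccl{L}{\{L\}}$, where $L$ is a $\B$-literal over $\kappa_1,\dots,\kappa_k$. Each step adds the conclusion of an inference, provided that it is not $\DD_k$-redundant in the current set. If a run cannot be continued, its last set is a $(\B,\DD_k)$-saturation of $S$.

\section{Termination}\label{s:term}

\subsection{The Bounded Case}

A standard clause is \emph{redundant in $S$} if each of its ground instances $E$ follows from the ground instances $E'\preceq E$ of $S$. For a diagram $D$, let $S_D^\star$ be the least set that contains $S\cup D$ and every conclusion of a standard inference from $S_D^\star$ that is not redundant in $S$.

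\begin{theorem}\label{th:transfer}
Suppose that, for every $D\in\DD_k$, the set $S_D^\star$ is finite up to renaming and repetition of literals. Then every $k$-bounded run is finite.
\end{theorem}
\begin{proof}
We claim that $C\in S_D^\star$ whenever $\ccl{C}{\X}$ occurs in the run and $\X\subseteq D\in\DD_k$. This is clear for the starting set. The constraint of a conclusion is the union of the ground constraints of the premises, and the clausal parts form a standard inference. Also, $C$ is not redundant in $S$, since otherwise $\ccl{C}{\X}$ would not have been added. The claim follows by induction.

The constraint of an added clause is included in a member of $\DD_k$, as the clause would otherwise be vacuously redundant. In an infinite run, infinitely many added clauses would therefore have the same constraint and, after renaming, the same set of literals. By Dickson's lemma, one of them would include an earlier one as a multiset. It would then be redundant, a contradiction.
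\end{proof}

This is the counterpart of the termination criterion of \cite{EP14}. Here the hypothesis concerns the standard calculus with its unmodified ordering and redundancy criterion, and the implicates may contain variables and nested terms.

\subsection{The Unbounded Case}

The bound $k$ cannot be removed from Theorem~\ref{th:transfer} by designing a better calculus, even if a finite answer is known to exist.

\begin{theorem}\label{th:undec}
There is a class of finite sets $S$ of Horn clauses, whose only function symbol is a constant, with the following properties.
\begin{enumerate}
\item For every finite $\A$-diagram $D$, the standard calculus with all negative literals selected derives only finitely many clauses from $S\cup D$, up to renaming.
\item All implicates of $S$ follow from a finite basis.
\item No algorithm computes, for every $S$ in the class, a finite set of implicates that entails all clausal implicates.
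\end{enumerate}
\end{theorem}
\begin{proof}
Let $\A$ consist of a constant $0$ and a binary predicate $r$, and let $T_0$ consist of the clauses
\[
\neg r(x,0),\qquad r(x,y)\wedge r(x,z)\Rightarrow y\eq z,\qquad r(x,z)\wedge r(y,z)\Rightarrow x\eq y.
\]
Take a deterministic two-counter machine with initial state $q_0$ and halting state $q_h$. It is undecidable whether such a machine halts from empty counters \cite{Minsky}. View the states as hidden binary predicates. Let $S$ contain $T_0$, $q_0(0,0)$, $\neg q_h(x,y)$, and the following clauses.
\begin{itemize}
\item If $q$ increments the first counter and goes to $q'$: the clause $q(x,y)\wedge r(x,x')\Rightarrow q'(x',y)$.
\item If $q$ goes to $q'$ when the first counter is zero, and otherwise decrements it and goes to $q''$: the clauses $q(0,y)\Rightarrow q'(0,y)$ and $q(x,y)\wedge r(x',x)\Rightarrow q''(x',y)$.
\end{itemize}
The second counter is treated symmetrically.

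(1) All clauses are Horn, and the right premise of a Superposition is always a positive unit. So clauses never get longer, and their terms remain variables or constants.

(2) In a model $M$ of $T_0$, the elements reachable from $0$ along $r$ form a finite or infinite chain $e_0,e_1,\dots$ without repetitions. Consider the least interpretation of the states that satisfies $q_0(0,0)$ and the instruction clauses. It contains exactly the atoms $q(e_i,e_j)$ such that the machine reaches the configuration $(q,i,j)$ before a counter runs off the chain. Hence the reducts to $\A$ of the models of $S$ are exactly the models of the following set $T$. If the machine does not halt, then $T=T_0$. If it halts and $\ell$ is the largest counter value in its run, then $T$ consists of $T_0$ and
\[
\neg r(0,x_1)\vee\neg r(x_1,x_2)\vee\dots\vee\neg r(x_{\ell-1},x_\ell),
\]
which is $\Box$ for $\ell=0$.

(3) A set as in the statement is equivalent to $T$. It is thus true in the natural numbers, with $r$ the successor relation, iff the machine does not halt. The first-order theory of this structure is decidable, so such an algorithm would solve the halting problem.
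\end{proof}

\subsection{Finite Bases}

We now identify inputs for which a suitable $k$ can be computed in advance, so that no clausal implicate is lost.

\begin{definition}
An \emph{obstruction} in an $\A$-structure $M$ is a finite set $W\subseteq M$ such that $S\cup D(M,W)$ is unsatisfiable. The \emph{width} $w(S)$ is the least $k$ such that every $\A$-structure with an obstruction has one with at most $k$ elements. It is infinite if there is no such $k$.
\end{definition}

By compactness, $M$ has no obstruction iff it embeds into a model of $S$.

\begin{proposition}\label{p:width}
\begin{enumerate}
\item Let $w(S)\le k$ and let $N$ be an $(\A,\DD_k)$-saturation of $S$. For each $D\in\DD_k$ that is inconsistent with $S$, choose $\ccl{\Box}{\X}\in N$ as in Lemma~\ref{l:proj}. The resulting clauses $\X^\cmp$ form a finite basis.
\item If $S$ has a basis in which each clause contains at most $k$ distinct terms, then $w(S)\le k$.
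\end{enumerate}
In particular, $S$ has a finite basis iff $w(S)$ is finite.
\end{proposition}
\begin{proof}
(1) If $M$ has an obstruction, it has one, $W$, whose elements can be labelled by $\kappa_1,\dots,\kappa_k$. The clause chosen for $D(M,W)$ is false in $M$. So every model of the chosen clauses embeds into a model of $S$, and thus satisfies all clausal implicates.

(2) If $W$ is an obstruction in $M$, then $D(M,W)^\cmp$ is a clausal implicate that is false in $M$. Hence some clause $C$ of the basis is false in $M$ under some assignment. Let $W'$ be the set of values of the terms of $C$. Every model of $D(M,W')$ falsifies $C$, so $W'$ is an obstruction.
\end{proof}

\begin{definition}
A clause set is \emph{simple} if each of its atoms contains at most one variable, possibly several times, and every argument of a function or predicate symbol is a variable or a ground term.
\end{definition}

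Ground sets are simple. So are clauses such as $x\eq i\vee\rd(a,x)\eq\rd(b,x)$ and $x\eq a\vee x\eq b$. Sizes are measured with identical subterms shared.

\begin{theorem}\label{th:simple}
Let $S$ be a simple set of size $s$, and let $\A$ be arbitrary. Then $w(S)\le2^{O(s\log s)}$, and a finite basis of $S$ is computable. The bound is optimal: for each $n\geq 1$, there is a simple set of size $O(n)$ and of width at least $n^n$.
\end{theorem}
\begin{proof}
Appendix~\ref{a:simple} gives an explicit bound $k=2^{O(s\log s)}$ on $w(S)$, and shows that satisfiability of simple sets is decidable. Since $S\cup D$ is simple for $D\in\DD_k$, we can list the diagrams of $\DD_k$ that are inconsistent with $S$. Run a fair derivation until each of them includes an instance of the constraint of a derived empty clause. This happens after finitely many steps by Lemma~\ref{l:proj}, and Proposition~\ref{p:width} gives a basis.

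For the lower bound, let $\A=\{a,p,f_1,\dots,f_n\}$, let $g$ be hidden, and take
\[
S=\{\,g(x)\eq f_1(x)\vee\dots\vee g(x)\eq f_n(x),\ \ p(g^n(a))\,\}.
\]
Let $M$ be the algebra of ground terms over $a,f_1,\dots,f_n$, with $p$ empty. In a model of $S$, the term $g^n(a)$ equals one of the $n^n$ terms $f_{i_n}(\cdots f_{i_1}(a)\cdots)$. So these terms and their subterms form an obstruction. Suppose that a set $W$ omits one of these $n^n$ terms, say $t$. Make $p$ true at $t$ only, and let $g$ follow the path from $a$ to $t$ and agree with $f_1$ elsewhere. This is a model of $S\cup D(M,W)$. Hence every obstruction has at least $n^n$ elements.
\end{proof}

\begin{example}
Neither condition in the definition of simple sets can be dropped. With only $p$ hidden, consider
\[
\{p(a),\ \neg p(b),\ \neg p(x)\vee\neg r(x,y)\vee p(y)\}
\quad\text{and}\quad
\{p(a),\ \neg p(b),\ \neg p(x)\vee p(f(x))\}.
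\]
Let $M=\{0,\dots,k\}$ with $k\geq 1$, $a=0$, $b=k$, $r$ the successor relation and $f(i)=\min(i+1,k)$. In both cases the whole domain is an obstruction. If $W$ is a proper subset, then for some $i<k$ it omits $i$ or $i+1$. Delete the pair $(i,i+1)$ from $r$, set $f(i)=i$, and let $p$ hold on $\{0,\dots,i\}$. This gives a model of $D(M,W)$ and of both sets. So both have infinite width and no finite basis.
\end{example}

\begin{corollary}\label{c:arrays}
Let $S$ consist of the axioms \eqref{ar1}, \eqref{ar2} and a set $E$ of ground clauses of size $s$, which may contain other symbols. If $\st\notin\A$, then $w(S)\le2^{O(s\log s)}$ and a finite basis of $S$ is computable.
\end{corollary}
\begin{proof}
Let $S'$ contain $E$ and, for each term $t=\st(t_1,t_2,t_3)$ of $E$, the clauses
\[
\rd(t,t_2)\eq t_3\qquad\text{and}\qquad t_2\eq x\vee\rd(t,x)\eq\rd(t_1,x).
\]
The set $S'$ is simple, has size $O(s)$, and is entailed by $S$. We show that the reduct to $\A$ of any model $I$ of $S'$ embeds into a model of $S$. Then $S$ and $S'$ have the same obstructions and clausal implicates, and Theorem~\ref{th:simple} applies.

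Keep $\st$ defined only at the triples that are values of arguments of $\st$ in $E$. Both axioms hold at these triples, for all $z'$. Fix an element $o$ of $I$. If $\st(a,i,e)$ is undefined, add a new element $b$ and set
\[
\st(a,i,e)=b,\qquad \rd(b,i)=e,\qquad \rd(b,j)=\rd(a,j)\ \text{ for all old }j\ne i.
\]
Also set $\rd(c,b)=o$ for all $c$, and extend the symbols other than $\rd$ and $\st$ arbitrarily. The axioms still hold wherever $\st$ is defined. Repeating this step fairly makes $\st$ total in the limit. The terms of $E$ keep their values, so the result is a model of $S$.
\end{proof}

\begin{remark}
The assumption $\st\notin\A$ is necessary. Let $E=\{\rd(a,e)\neqq\rd(b,e)\}$, with only $e$ hidden. On $\{0,\dots,k\}$ with $k\geq 1$, let $a=0$, $b=k$, let $\rd$ be constantly $0$, and set $\st(i,0,0)=i+1$ for $i<k$. Complete this into a model $M$ of the axioms as in the proof above. In every extension of $M$ satisfying the axioms, $a$ and $b$ have the same contents, so $M$ has an obstruction.

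The edges from $c$ to $\st(c,j,d)$ form a tree on $M$. If $W$ omits $i$ or $i+1$ for some $i<k$, make $\st(i,0,0)$ undefined, which separates $a$ from $b$. Add a new element $e$, with $\rd(c,e)=0$ for $c$ in the component of $a$, $\rd(c,e)=1$ for $c$ in the other one, and arbitrary values $\rd(e,\cdot)$. Completing again gives a model of $S\cup D(M,W)$. So every obstruction contains $0,\dots,k$, and the width is infinite.
\end{remark}

\section{Conclusion and Discussion}

Superposition, with its usual ordering restrictions and redundancy criterion, can be used to generate all first-order consequences of a clause set over any subsignature. Its termination behavior is preserved for every bound on the number of terms in the implicates, and it cannot be preserved in general. For simple sets, a bound of $2^{O(s\log s)}$ loses no clausal implicate, and this order of growth is necessary.

Some limitations remain. In Theorem~\ref{th:simple}, the derivation is stopped by a separate decidable test, and we have not shown that saturation stops by itself on all simple sets. The lower bound is proved for simple sets, and we do not know whether it holds in the setting of Corollary~\ref{c:arrays}. The sentences produced by the Quantification rule are not simplified and may be much larger than necessary. Finally, the calculus has not been implemented, and built-in theories such as arithmetic are not handled.

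\appendix

\section{Proof of the Upper Bound in Theorem~\ref{th:simple}}\label{a:simple}

Let $S$ be simple. A clause with several variables can be written $C_1\vee C_2$, where $C_1$ contains exactly one variable and this variable does not occur in $C_2$. Replace it by $C_1\vee q$ and $\neg q\vee C_2$, where $q$ is a new hidden predicate of arity $0$. This preserves obstructions and implicates, and the total size grows linearly. We may therefore assume that $S$ contains a single variable $x$. We also assume that $S$ contains a ground term, adding $c_0\eq c_0$ for a new hidden constant if necessary.

Let $G$ be the set of ground terms occurring in $S$, including subterms, and let $P$ be the set of its ground predicate atoms. Let $U$ be the set of its non-ground terms and predicate atoms other than $x$. Put $n=|G|$ and $m=|U|$. The numbers $n$, $m$ and $|P|$ are $O(s)$.

The \emph{type} of a model of $S$ records which terms of $G$ have the same value and which atoms of $P$ are true. There are at most $n^n2^{|P|}$ types. Given a type $\tau$, let $Q$ be the set of classes into which it divides $G$. In every model of type $\tau$, we identify $Q$ with the set of values of the terms of $G$, and we call these elements \emph{named}.

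Fix an $\A$-structure $M$. An \emph{anchoring} is a partial injective map $h$ from $Q$ to $M$. It is a guess of which named elements lie in $M$. For $d\in M$, let $W(h,d)\subseteq M$ consist of:
\begin{itemize}
\item the elements of $\im(h)\cup\{d\}$;
\item the values $g^M(\vec a)$, where $g(\vec t)$ is a term of $G\cup U$ with $g\in\A$, the classes of all ground $t_i$ lie in $\dom(h)$, and $\vec a$ is obtained from $\vec t$ by replacing each ground $t_i$ with the image of its class and $x$ with one element of $\im(h)\cup\{d\}$.
\end{itemize}
This set has at most $c=(n+1)(m+2)$ elements.

\begin{definition}
A structure \emph{fits} $(\tau,h,d)$ if it is a model of $S\cup D(M,W(h,d))$ of type $\tau$, in which each $q\in\dom(h)$ is the element $h(q)$ and no other named element belongs to $W(h,d)$.
\end{definition}

\begin{lemma}\label{l:glue}
Suppose that, for every $d\in M$, some structure $I_d$ fits $(\tau,h,d)$. Then $M$ embeds into a model of $S$ that has at most $n+mn+1$ elements outside $M$.
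\end{lemma}
\begin{proof}
Write $W_d=W(h,d)$. Identify each $q\in\dom(h)$ with $h(q)$, so that $M\cap Q=\im(h)$. Since $I_d$ fits, $Q\cup W_d$ is a common subset of $I_d$ and $M\cup Q$.

If every $I_d$ has domain $Q$, then every $d$ lies in $\im(h)$. In this case $W_d=M$, and any $I_d$ is the required model. Otherwise, fix a model $I^*$ among the $I_d$ and an element $e^*$ of $I^*$ that is not named. We define a structure $J$ on $M\cup Q\cup R$, where $R$ is a set of $mn+1$ new elements. A \emph{cell} is a symbol together with a tuple of arguments.

\smallskip
\emph{The core.} Fix $d_0\in M$. The core consists of the cells obtained by evaluating the arguments of the members of $G\cup P\cup U$, with $x$ ranging over $Q$. All their arguments are named. Let $V$ consist of $Q$ and the values in $I_{d_0}$ of the function cells of the core. It has at most $mn$ elements outside $Q$. Choose an injection $\iota$ from $V$ to $J$ that fixes the elements lying in $Q\cup W_{d_0}$ and sends the others into $R$. Give each function cell of the core the image under $\iota$ of its value in $I_{d_0}$, and each predicate cell its truth value in $I_{d_0}$.

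\smallskip
\emph{The columns.} Let $e\in J\setminus Q$. The column of $e$ consists of the cells obtained from the members of $U$ with $x\mapsto e$. Put
\[
(I,e',W)=\begin{cases}(I_e,\,e,\,W_e)&\text{if }e\in M,\\(I^*,\,e^*,\,\emptyset)&\text{if }e\in R.\end{cases}
\]
In both cases $e'$ is not named in $I$. Let $V_e$ consist of $Q$, $e'$, and the values in $I$ of the terms of $U$ under $x\mapsto e'$. Choose an injection $\iota_e$ from $V_e$ to $J$ that sends $e'$ to $e$, fixes the elements lying in $Q\cup W$, and sends the others into $R\setminus\{e\}$. There is enough room, since there are at most $m$ others. Give the cell of each member of $U$ the image under $\iota_e$ of its value in $I$ under $x\mapsto e'$, or its truth value in the case of an atom.

\smallskip
\emph{Consistency.} A cell in the column of $e$ has $e$ among its arguments, and its arguments other than $e$ are named. So the columns are disjoint from each other and from the core. Two members of $U$ that yield the same cell in the column of $e$ also yield the same cell of $I$ under $x\mapsto e'$. Thus no cell receives two values.

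Now consider an assigned cell $g(\vec a)$ with $g\in\A$ and $\vec a$ in $M$. Its named arguments lie in $\im(h)$. Let $d=d_0$ if the cell is in the core. If it is in the column of $e$, then $e\in M$, and we let $d=e$. By definition, $W_d$ contains $\vec a$, and it contains $g^M(\vec a)$ if $g$ is a function symbol. Since $I_d\models D(M,W_d)$, the cell has the same value in $I_d$ as in $M$, and the injection fixes this value. The assigned values therefore agree with $M$. We interpret the abducible symbols on the remaining tuples of $M$ as in $M$, and fill all other cells arbitrarily. Then $M$ embeds into $J$.

\smallskip
\emph{Verification of $S$.} By induction, each term of $G$ denotes its own class in $J$, and the atoms of $P$ have the truth values recorded in $\tau$. Let $e\in J$ be named. Under $x\mapsto e$, the value in $J$ of every term of $S$ is the image under $\iota$ of its value in $I_{d_0}$, and predicate atoms have the same truth values. As $\iota$ is injective, all literals of $S$ have the same truth values in $J$ and in $I_{d_0}$. If $e$ is not named, the same argument applies with $\iota_e$ and with $I$ under $x\mapsto e'$. Hence $J\models S$.
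\end{proof}

\begin{lemma}
$w(S)\le n^n\,2^{|P|}\,(nc+1)^n\,c=2^{O(s\log s)}$.
\end{lemma}
\begin{proof}
Suppose that $M$ has an obstruction, so that it embeds into no model of $S$. By Lemma~\ref{l:glue}, for every type $\tau$ and anchoring $h$, there is an element $d$ such that no structure fits $(\tau,h,d)$. Fix such a $d$ and put $W_{\tau,h}=W(h,d)$.

For each $\tau$, build a tree of anchorings. The root is the empty map. The children of $h$ are the maps $h\cup\{q\mapsto a\}$ with $q\in Q\setminus\dom(h)$ and $a\in W_{\tau,h}\setminus\im(h)$. The tree has depth at most $n$ and degree at most $nc$, so it has at most $(nc+1)^n$ nodes. Let $W$ be the union of the sets $W_{\tau,h}$, over all types $\tau$ and all nodes $h$ of the corresponding tree. Its size is within the stated bound.

Suppose that $I\models S\cup D(M,W)$, and let $\tau$ be the type of $I$. Take a deepest node $h$ of the tree of $\tau$ such that, in $I$, each $q\in\dom(h)$ is the element $h(q)$. The root has this property, so $h$ exists. Assume that some $q\notin\dom(h)$ is an element $a$ of $W_{\tau,h}$. Distinct classes are distinct elements, so $a\notin\im(h)$. Then $h\cup\{q\mapsto a\}$ is a deeper node with the same property, which is impossible. Hence $I$ fits $(\tau,h,d)$ for the element $d$ fixed above, a contradiction. So $W$ is an obstruction.
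\end{proof}

\begin{lemma}
Satisfiability of simple sets is decidable.
\end{lemma}
\begin{proof}
Let $I$ be a model of $S$ and let $\tau$ be its type. Take $\A=\emptyset$, let $M$ consist of one named element $d$ of $I$, and let $h$ map $d$ to itself. Then $W(h,d)=\{d\}$ and $I$ fits $(\tau,h,d)$. By Lemma~\ref{l:glue}, $S$ has a model with at most $n+mn+2$ elements, so it suffices to search the structures of at most this size.
\end{proof}

\end{document}
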